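\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Fr}{\mathfrak F}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

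\begin{document}

\title{Uniform Convergence of Point Vortex Flows to Yudovich Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean-field limit of positive point vortices in the plane and on the torus. We prove that if the initial vortex measures converge weakly to an integrable, bounded vorticity, then the flow maps of the vortex systems converge uniformly to the flow map of the 2D Euler equation. Thus every vortex, and every passive particle, follows its Euler trajectory. No regularity, energy, moment or separation hypothesis is needed, and the statement extends to Yudovich's class of unbounded vorticities. For bounded vorticity the error is at most a power $e^{-Ct}$ of the initial discrepancy, and on the torus this decay of the exponent cannot be avoided. The result upgrades Rosenzweig's theorem \cite{Ros} from empirical measures to trajectories. The proof combines Melnikov's curvature identity, a topological bound on winding numbers, and an induction on scales.
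\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Point Vortex Model and the 2D Euler Equation}
Let $\M$ be the plane $\R^2$ or the torus $\T^2=\R^2/\mathbb Z^2$, with distance $|x-y|_\M$, and let $K$ be its Biot--Savart kernel. In the plane, $K$ equals
\[
k(x):=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\]
On the torus, $K$ is the odd, periodic, divergence-free field with curl $\boldsymbol\delta_0-1$. We set $K(0)=k(0)=0$.\footnote{The kernel in \cite{Ros} is $-k$. The two conventions differ by a reflection.} Point vortices with intensities $a_1,\dots,a_N>0$ and distinct initial positions move according to
\begin{equation}\label{eq:PVM}
\dot x_i=(K*\mu_t)(x_i),\qquad \mu_t:=\sum_{j=1}^Na_j\boldsymbol\delta_{x_j(t)}.
\end{equation}
We write $X_t$ for the flow of $K*\mu_t$. It is a homeomorphism of $\M$, and $X_t(x_i(0))=x_i(t)$.

The Euler equation in Lagrangian form is
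\begin{equation}\label{eq:Eul}
\partial_t\psi_t=u_t\circ\psi_t,\qquad \psi_0=\mathrm{id},\qquad u_t=K*\omega_t,\qquad \omega_t=(\psi_t)_\#\omega^0.
\end{equation}
Yudovich \cite{Yud63} showed that it has a unique global solution for $\omega^0\in L^1\cap L^\infty$.

Mean-field convergence usually means that $\mu_t$ is weakly close to $\omega_t$. This says nothing about the path of a given vortex. Nearby vortices exert arbitrarily large velocities on each other, and they could in principle exchange places across the whole domain while $\mu_t$ hardly changes. We ask whether $X_t$ is close to $\psi_t$ at \emph{every} point.

\subsection{Prior Results}
Goodman, Hou and Lowengrub \cite{GHL} proved convergence of trajectories for smooth solutions when the vortices start on a grid. Hauray \cite{Hau} obtained stability in the Wasserstein distance $W_\infty$ for kernels less singular than $k$. For general positions, Schochet \cite{Sch} showed that subsequences of the empirical measures converge to weak solutions. Jabin and Wang \cite{JW} proved propagation of chaos for regular solutions, and Serfaty \cite{Ser} proved deterministic convergence for Lipschitz $u$ by the modulated-energy method.

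The result we improve is due to Rosenzweig \cite[Theorem 1.1]{Ros}. Let $\M=\R^2$, $a_i=1/N$ and $\mathfrak g=-\frac1{2\pi}\ln|\cdot|$, and define the modulated energy
\[
\Fr(t):=\iint_{x\ne y}\mathfrak g(x-y)\,d(\mu_t-\omega_t)(x)\,d(\mu_t-\omega_t)(y).
\]
If $\omega^0$ is a bounded probability density with a logarithmic moment, his theorem gives
\[
|\Fr(t)|\le\big(|\Fr(0)|+Ct(\ln N)^2/N\big)^{e^{-Ct}}
\]
while the right side is small, with $C$ depending on $\|\omega^0\|_{L^\infty}$. Weak convergence of $\mu_t$ follows when $\Fr(0)\to0$.

Hess-Childs, Rosenzweig and Serfaty \cite{HRS} have since studied how far the underlying commutator estimates extend beyond Lipschitz fields. Nguyen and Serfaty \cite{NS} treat general planar kernels of Coulomb strength without using an energy, for regular limits and data that are accurate on mesoscopic scales. The conclusions of \cite{Sch,JW,Ser,Ros,HRS,NS} concern measures or laws at fixed times.

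For Coulomb \emph{gradient} flows with bounded density, Jiang, Qiao, Wu and Zhang \cite{JQWZ} control trajectories in mean square. They use the energy dissipation, which \eqref{eq:PVM} lacks. Donati and Godard-Cadillac \cite{DG} and Zbarsky \cite{Zb} bound the displacement of individual vortices, with constants that depend on $N$ and on the intensities.

\subsection{Overview of Main Results}
We measure the initial error as follows.

\begin{mydef}\label{def:d}
Let $\mu,\nu$ be finite nonnegative measures on $\M$. A number $\ep>0$ is \emph{admissible} if there is a nonnegative measure $\Pi$ on $\{|x-y|_\M\le\ep\}$, with marginals $\Pi_1\le\mu$ and $\Pi_2\le\nu$, whose unmatched part $\sigma:=(\mu-\Pi_1)+(\nu-\Pi_2)$ satisfies
\[
\sigma(B(x,r))\le\ep r\qquad\text{for all }x\in\M,\ r\ge\ep.
\]
We let $\dd(\mu,\nu)$ be the infimum of the admissible numbers.
\end{mydef}

For measures of mass at most $2$, Lemma \ref{lem:d} gives
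\begin{equation}\label{eq:d}
\dd(\mu,\nu)\le\min\big\{2,\ W_\infty(\mu,\nu),\ C\|\mu-\nu\|_{H^{-2}}^{1/3}\big\}.
\end{equation}
In particular, $\dd$ tends to zero under weak convergence, by which we mean convergence against bounded continuous functions.

\begin{thm}[Main result I]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0\le\omega^0\le1$ and $\int_\M\omega^0\le1$. Consider any solution of \eqref{eq:PVM} with $a_i>0$ and $\sum_ia_i\le2$. Then for all $t\ge0$,
\begin{equation}\label{eq:main}
\sup_{x\in\M}|X_t(x)-\psi_t(x)|_\M\le 2e^{Ct}\,\dd(\mu_0,\omega^0)^{e^{-Ct}}.
\end{equation}
In particular, the right side bounds $\max_i|x_i(t)-\psi_t(x_i(0))|_\M$.
\end{thm}

The qualitative statement holds throughout Yudovich's larger uniqueness class, for which see \cite{Yud95,CS}.

\begin{thm}[Main result II]\label{thm:unb}
Let $\omega^0\ge0$ be integrable. Suppose that $\|\omega^0\|_{L^p}\le\Theta(p)$ for $3\le p<\infty$, where $\Theta$ is positive and nondecreasing and $\int_3^\infty\frac{dp}{p\Theta(p)}=\infty$. Let $\psi$ be the continuous, area-preserving flow solving \eqref{eq:Eul}. If a sequence of positive vortex measures $\mu_0^N$ converges weakly to $\omega^0$, then the associated flows $X^N$ converge to $\psi$ uniformly on $[0,T]\times\M$, for every $T>0$.
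\end{thm}

\begin{cor}[Independent data]\label{cor:iid}
Let $\omega^0$ be as in Theorem \ref{thm:main}, with mass $M>0$. Let $N\ge2$ and $a_i=M/N$, and let the $x_i(0)$ be independent with law $\omega^0/M$. With probability at least $1-N^{-2}$,
\[
\sup_{x\in\M}|X_t(x)-\psi_t(x)|_\M\le Ce^{Ct}\Big(\frac{\ln N}{N}\Big)^{\frac12e^{-Ct}}\qquad\text{for all }t\ge0.
\]
\end{cor}

The next corollary recovers Rosenzweig's estimate, up to constants and a factor $1/6$ in the exponent. It also applies when $\Fr(0)$ is large.

\begin{cor}[Modulated energy]\label{cor:ME}
Let $\M=\R^2$, $N\ge2$ and $a_i=1/N$. Let $\omega^0\le1$ be a probability density with $\int\ln(2+|x|)\,\omega^0<\infty$. Then
\[
|\Fr(t)-\Fr(0)|\le Ce^{Ct}\dd(\mu_0,\omega^0)^{e^{-Ct}},\qquad \dd(\mu_0,\omega^0)\le C\Big(|\Fr(0)|+\frac{\ln N}N\Big)^{1/6}.
\]
\end{cor}

On the torus, the exponent in \eqref{eq:main} must decay exponentially in time.

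\begin{prop}[Sharpness]\label{prop:sharp}
Let $\M=\T^2$, and let $\omega^0$ be the indicator of $(0,\frac12)^2\cup(-\frac12,0)^2$. There is $c>0$ such that the following hold for each $t>0$ and all sufficiently large $N$.
\begin{enumerate}[(a)]
\item If $N=2n^2$, some configuration of $N$ equal vortices has $\dd(\mu_0,\omega^0)\le2N^{-1/2}$ and
\[
\max_i|x_i(t)-\psi_t(x_i(0))|_\M\ge cN^{-\frac12e^{-ct}}.
\]
\item For the independent data of Corollary \ref{cor:iid}, $\sup_x|X_t(x)-\psi_t(x)|_\M\ge cN^{-e^{-ct}}$ with probability at least $3/8$.
\end{enumerate}
\end{prop}

We do not match the constants in the upper and lower exponents, and we prove no lower bound in the plane.

\begin{remark}
The normalization in Theorem \ref{thm:main} is reached by rescaling time and, in the plane, space. For general $\omega^0$ the exponent becomes $e^{-C\|\omega^0\|_{L^\infty}t}$. On the torus, adding a constant to $\omega^0$ does not change $u$. Positive vortices therefore approximate the flow of \emph{every} bounded periodic vorticity, whatever its sign.
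\end{remark}

\begin{remark}
The intensities must have one sign. In the plane, a pair with intensities $\pm a$ at distance $a$ travels at speed $1/(2\pi)$, although its vorticity tends to zero in total variation as $a\to0$.
\end{remark}

\subsection{Road Map of Proofs of Main Results}
Let $K_\de$ be a radial mollification of $K$ at scale $\de$. We use scales $\de\le\bar\de$, where $\bar\de=\infty$ in the plane and $\bar\de=1$ on the torus. Put
\begin{equation}\label{eq:L}
L_\de[\mu](x):=\int_\M\frac{d\mu(y)}{\de^2+|x-y|_\M^2},\qquad L_\de(t,x):=L_\de[\mu_t](x),
\end{equation}
and $L_\de:=L_{\bar\de}$ for $\de>\bar\de$. This quantity controls the gradient of $K_\de*\mu$. A \emph{particle} is a path $t\mapsto X_t(x)$, lifted to $\R^2$ if $\M=\T^2$. It is \emph{passive} if it is not a vortex.

The main estimate says that particles stay close to the trajectories of the mollified field, however the vorticity is arranged below scale $\de$.

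\begin{prop}\label{prop:key}
There are absolute constants $\ka_0,C>0$ such that the following holds for every solution of \eqref{eq:PVM} with positive intensities. Let $0<\de\le\bar\de$, and let $\gamma$ solve $\dot\gamma=(K_\de*\mu_t)(\gamma)$ on $I=[t_0,t_1]$. If
\[
\ka:=\int_IL_\de(t,\gamma(t))\,dt\le\ka_0,
\]
then every particle $z$ satisfies
\[
|z(t)-z(t_0)-\gamma(t)+\gamma(t_0)|\le C\sqrt\ka\,\big(\de+|z(t_0)-\gamma(t_0)|\big)\qquad\text{for }t\in I.
\]
\end{prop}

The mechanism is as follows. In the plane, Melnikov's identity \cite{Mel}, which relates the Cauchy kernel to Menger curvature, implies
\[
\sum_ja_j\frac d{dt}\arg(z-x_j)\ge\pi|\dot z|^2.
\]
So a particle can move fast only by winding around vortices. A general particle may wind very often, but the particle of largest displacement winds a bounded number of times around every other one. The main difficulty is to localize the sum. We do this in five steps.
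\begin{enumerate}[(S1)]
\item Choose the particle $z$ and the scale by an extremal property.
\item Estimate a truncated winding rate.
\item Find a slow particle $q$ near $z$.
\item Compare $z$ with $q$, which removes the truncation error.
\item Bound the winding of $q$ by the same estimate at smaller scales.
\end{enumerate}
The last step gives $S\le C(1+\sqrt S)$ for a certain best constant $S$.

With Proposition \ref{prop:key} in hand, we follow the Lagrangian proof of Yudovich's theorem \cite[Chapter 2]{MP}. As in \cite{Ros}, the mollification scale follows the size of the error. The symmetrization used in (S2) goes back to Delort \cite{Del} and Schochet \cite{Sch}. Winding numbers of pairs of trajectories are a classical tool for area-preserving maps; see \cite{GG}.

\subsection{Organization of the Article}
Section \ref{sec:pre} collects estimates for the kernel and the flows. Section \ref{sec:wind} treats winding numbers. Section \ref{sec:key} proves Proposition \ref{prop:key}, and Section \ref{sec:MR} proves the main results.

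\section{Preliminaries}\label{sec:pre}
\subsection{Basic Notation}
The constants $C,c>0$, and those implied by $O(\cdot)$, are absolute unless stated otherwise. We write $B_r=B(0,r)$ and identify $\R^2$ with $\C$. Measures and flows on $\T^2$ are lifted to $\R^2$ when convenient; then each lift of a vortex counts as a vortex.

Set $\la(r):=1+\max\{0,\ln(1/r)\}$, and let $\Omega_s(r)$ solve
\[
\partial_s\Omega_s=\Omega_s\la(\Omega_s),\qquad\Omega_0(r)=r.
\]
Then $\Omega_s\circ\Omega_{s'}=\Omega_{s+s'}$. Since $\la$ is nonincreasing, $\Omega_s(r)/r$ is nonincreasing in $r$. Moreover,
\begin{equation}\label{eq:Om}
\Omega_s(r)\le2e^sr^{e^{-s}}\qquad(0<r\le2).
\end{equation}
Indeed, for $r\le1$ the function $y=-\ln\Omega_s(r)$ solves $\dot y=-1-y_+$, and $y(0)e^{-s}-s$ is a subsolution. For $r\ge1$ we have $\Omega_s(r)=e^sr$.

\subsection{Kernel Estimates}
Fix a smooth radial probability density $\rho$ supported in $B_1$, and let $K_\de:=K*\de^{-2}\rho(\cdot/\de)$. The components of $K$ are harmonic away from its singularity. Hence, for $\de\le\bar\de$ and $n=0,1,2$,
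\begin{equation}\label{eq:K}
|\nabla^nK_\de(x)|\le\frac C{(\de+|x|_\M)^{1+n}},\qquad|K(x)-K_\de(x)|\le\frac{C}{|x|_\M}\mathbf 1_{\{|x|_\M\le\de\}}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $\mu$ be a positive vortex measure, $\de\le\bar\de$, $\de\le R\le2\bar\de$, and $\ell:=L_\de[\mu](0)$. Then the lift of $\mu$ satisfies $\mu(B_{45R})\le CR^2\ell$, and on $\overline B_{11R}$,
\[
K*\mu-(K_\de*\mu)(0)=k*(\mathbf 1_{B_{22R}}\mu)+b,\qquad|b|\le CR\ell,\quad\Lip(b)\le C\ell.
\]
\end{lemma}
\begin{proof}
In the plane, the mass bound is immediate and
\[
b(x)=\int_{|y|\ge22R}\big(k(x-y)-k(-y)\big)d\mu(y)-\int_{|y|<22R}K_\de(-y)\,d\mu(y).
\]
The bounds on $b$ follow from \eqref{eq:K}. On the torus, $K*\mu-k*(\mathbf 1_{B_{100}}\mu)$ has Lipschitz constant at most $C\mu(\T^2)\le C\ell$ on $B_{50}$. Apply the planar case to $\mathbf 1_{B_{100}}\mu$, for which the planar quantity $L_\de$ at the origin is at most $C\ell$.
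\end{proof}

\begin{lemma}\label{lem:pert}
Let $\de\le\bar\de$, and let $\mu,\nu$ be finite nonnegative measures. If they have a coupling supported in $\{|x-y|_\M\le\de\}$, then
\[
\|L_\de[\mu]\|_\infty+\de^{-1}\|K_\de*(\mu-\nu)\|_\infty\le C\|L_\de[\nu]\|_\infty.
\]
If instead $\de$ is admissible and both masses are at most $2$, the same holds with $C\la(\de)$ added on the right.
\end{lemma}
\begin{proof}
A shift by at most $\de$ changes the weight in \eqref{eq:L} by a bounded factor, and this weight dominates $|\nabla K_\de|$ up to a constant. This proves the first claim. For the second, apply the first to $\Pi_1,\Pi_2$, and estimate $\sigma$ on dyadic annuli:
\[
L_\de[\sigma]\le C\sum_{n\ge0}2^{-n},\qquad|K_\de|*\sigma\le C\sum_{n\ge0}\min\{\de,2^{-n}\de^{-1}\}\le C\de\la(\de).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:d}
The bound \eqref{eq:d} holds for measures of mass at most $2$.
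\end{lemma}
\begin{proof}
The first two bounds follow by taking $\Pi=0$ or a full coupling. For the third, let $\ep\le1$, and take a standard smooth partition of unity $(\varphi_n)$ at scale $\ep$, with supports of diameter at most $\ep$. Couple $\varphi_n\mu$ with $\varphi_n\nu$ as far as their masses allow. This leaves mass $|\int\varphi_n\,d(\mu-\nu)|$ unmatched in the support of $\varphi_n$.

Sum over the supports meeting a disc of radius $r\ge\ep$. The result is $\int f\,d(\mu-\nu)$, where $f=\sum\pm\varphi_n$ has $\|f\|_{H^2}\le Cr\ep^{-2}$. So $\ep$ is admissible if $\ep^3=C\|\mu-\nu\|_{H^{-2}}\le1$. If this quantity exceeds $1$, use $\dd\le2$.
\end{proof}

\subsection{The Two Flows}
The conservation laws of \eqref{eq:PVM} prevent collisions of positive vortices \cite[Chapter 4]{MP}. Fix $T<\infty$. Near $x_j(t)$, the field $K*\mu_t$ is the sum of $a_jk(\cdot-x_j)$, which is tangent to circles about $x_j$, and a smooth field equal to $\dot x_j$ at $x_j$. So the distance from a nearby particle to $x_j$ changes at most exponentially on $[0,T]$. Away from the vortices the field is smooth, bounded and divergence-free.

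Consequently, the lifted map $X_t$ is an area-preserving homeomorphism of $\R^2$, and $t\mapsto X_t-\mathrm{id}$ is continuous with values in the bounded continuous functions. We use these facts only qualitatively.

For $\omega^0$ as in Theorem \ref{thm:main}, the maps $\psi_t$ are area-preserving homeomorphisms, and
\[
\|u_t\|_\infty\le C,\qquad|u_t(x)-u_t(y)|\le C|x-y|_\M\,\la(|x-y|_\M);
\]
see \cite{Yud63} and \cite[Chapter 2]{MP}. Therefore
\begin{equation}\label{eq:Hold}
|\psi_t^{\pm1}(x)-\psi_t^{\pm1}(y)|_\M\le\Omega_{Ct}(|x-y|_\M).
\end{equation}
Since $0\le\omega_t\le1$ has mass at most $1$, we also have
\begin{equation}\label{eq:om}
\|L_\de[\omega_t]\|_\infty\le C\la(\de),\qquad\|K_\de*\omega_t-u_t\|_\infty\le C\de.
\end{equation}

\section{Winding Numbers}\label{sec:wind}
For distinct particles $y,z$, let $\W_I(y,z)$ be the increment of a continuous argument of $y-z$ over the interval $I$. Set $\W_I(z,z)=0$. We shall use that $\Im(v/p)=2\pi k(p)\cdot v$ for $p,v\in\C$ with $p\ne0$.

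\subsection{The Curvature Inequality}
\begin{lemma}\label{lem:Mel}
Let $\beta$ be a finite positive combination of Dirac masses in $\R^2$. Put $w=k*\beta$ and $J(p)=\int|p-x|^{-1}d\beta(x)$, and let
\[
\B_0(p):=\int_{x\ne p}\frac{w(p)-w(x)}{p-x}\,d\beta(x).
\]
Then $\Im\B_0(p)\ge\pi|w(p)|^2$ for every $p$. If $p$ is not an atom of $\beta$, then $|\B_0(p)|\le J(p)^2$.
\end{lemma}
\begin{proof}
Define
\[
Q(x,y,p):=k(x-y)\cdot k(x-p)+k(y-x)\cdot k(y-p)+k(p-x)\cdot k(p-y).
\]
For distinct points, put $A=x-y$ and $B=y-p$. Taking a common denominator gives Melnikov's identity
\[
Q=\frac{|A|^2|B|^2-(A\cdot B)^2}{2\pi^2|A|^2|B|^2|A+B|^2}\ge0.
\]
If two of the points coincide, then $Q$ is a square, because $k(0)=0$. Since $k$ is odd,
\[
\frac{\Im\B_0(p)}{2\pi}=|w(p)|^2+\iint k(x-p)\cdot k(x-y)\,d\beta\,d\beta=\frac12|w(p)|^2+\frac12\iint Q\,d\beta\,d\beta.
\]
This proves the first claim. For the second, use $|w(p)|\le J(p)/2\pi$ and
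\[
\int\frac{w(x)}{p-x}\,d\beta(x)=\frac12\iint\frac{k(x-y)\,(x-y)}{(p-x)(p-y)}\,d\beta\,d\beta,
\]
where the numerator is a product in $\C$, of modulus at most $1/2\pi$.
\end{proof}

\subsection{A Topological Lemma}
\begin{lemma}\label{lem:top}
Let $(Y_t)_{0\le t\le\tau}$ be a continuous family of homeomorphisms of $\R^2$, with $Y_0=\mathrm{id}$, $Y_t(0)=0$ and $\sup_{t,x}|Y_t(x)-x|<\infty$. Suppose that for some unit vector $e$ we have $Y_\tau(se)\cdot e>0$ for all $s>0$. Then for every $x\ne0$, the increment of $\arg Y_t(x)$ over $[0,\tau]$ is less than $5\pi/2$ in absolute value.
\end{lemma}
\begin{proof}
We may take $e=1\in\C$. Lift $Y_t$ through the exponential map to homeomorphisms $\widetilde Y_t$ of $\C$, with $\widetilde Y_0=\mathrm{id}$. They commute with translation by $2\pi i$. The increment at $x=\exp\zeta$ is $\Im(\widetilde Y_\tau(\zeta)-\zeta)$.

For real $\zeta$ this increment is continuous, lies in $(-\frac\pi2,\frac\pi2)+2\pi\mathbb Z$, and tends to $0$ as $\zeta\to+\infty$. So it lies in $(-\frac\pi2,\frac\pi2)$. Let $\Sigma=\{0\le\Im\zeta\le2\pi\}$. The boundary of $\widetilde Y_\tau(\Sigma)$ then lies in the strip $\{-\frac\pi2<\Im\zeta<\frac{5\pi}2\}$.

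Each of the two half-planes outside this strip is therefore either contained in $\widetilde Y_\tau(\Sigma)$ or disjoint from it. It cannot be contained, because $\widetilde Y_\tau(\Sigma)$ is disjoint from its translate by $4\pi i$. Hence $\widetilde Y_\tau(\Sigma)$ lies in the strip, and the claim follows.
\end{proof}

\subsection{A Preliminary Bound}
\begin{lemma}\label{lem:S}
Fix a solution of \eqref{eq:PVM} and $T<\infty$. There is a finite $S\ge0$ such that
\begin{equation}\label{eq:S}
|\W_I(q,x_j)|\le1+S\int_IL_{|q(t)-x_j(t)|}(t,q(t))\,dt
\end{equation}
for every interval $I\subset[0,T]$, every vortex $x_j$ and every passive particle $q$.
\end{lemma}
\begin{proof}
In this proof the constants depend on the solution and on $T$. Up to lattice translations there are finitely many vortices, so we may fix $x_j$. Let $r(t)=|q(t)-x_j(t)|$, and let $r_0>0$ be small.

If $r(0)\le r_0$, then $q$ stays near $x_j$ and away from the other vortices. Its angular velocity about $x_j$ is at most $a_j/(2\pi r^2)+C\le C'L_r(t,q)$. If $r(0)\ge1/r_0$, then $|\W_I|\le1$, since displacements are bounded.

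The remaining initial points lie in a compact annulus. On it, $r$ stays between two positive constants, so $L_r(t,q)\ge c$. The direction of $q-x_j$ is uniformly continuous in $(t,q(0))$ there, so $|\W_I|\le1+C|I|$.
\end{proof}

\section{Key Proposition}\label{sec:key}
Fix a solution and $T\ge t_1$, and let $S$ be the least constant in \eqref{eq:S}. For $\de,\gamma,I,\ka$ as in Proposition \ref{prop:key}, define
\[
\Gamma(t):=\sup_{y}\frac{|y(t)-y(t_0)-\gamma(t)+\gamma(t_0)|}{\de+|y(t_0)-\gamma(t_0)|},
\]
the supremum being over all particles. Steps 1--4 prove the following lemma. Step 5 shows that $S$ is bounded by an absolute constant.

\begin{lemma}\label{lem:cond}
There are absolute constants $\ka_1\in(0,1)$ and $C_1$ such that, if $\ka+S\ka^2\le\ka_1$, then
\[
\Gamma(t)\le C_1(\ka+S\ka^2)^{1/2}\le\tfrac16\qquad\text{for }t\in I.
\]
\end{lemma}

The function $\Gamma$ is continuous and vanishes at $t_0$. By a continuity argument, it suffices to prove the first inequality at $t=t_1$ under the extra assumption that $\Gamma\le1/4$ on $I$. We may also assume $\Gamma(t_1)>0$.

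\subsection{Step 1: The Extremal Particle}
Write $I=[0,\tau]$, and measure all positions from $\gamma(t)$. The supremum defining $\Gamma(\tau)$ is attained at some particle $z$, because its numerator is bounded and continuous. Put $R=\de+|z(0)|$. On the torus the numerator is periodic, so $|z(0)|\le1$ and $R\le2$.

We now measure lengths in units of $R$ and intensities in units of $R^2$. This changes neither times nor the values of $L$. Thus $\de\le1$, $|z(0)|\le1$ and $|z(\tau)-z(0)|=\Gamma(\tau)$.

Write $z(\tau)-z(0)=-\Gamma(\tau)e$ with $|e|=1$. The particle $y$ starting at $z(0)+se$ is displaced by at most $\Gamma(\tau)(1+s)$. Therefore
\[
(y(\tau)-z(\tau))\cdot e\ge s-\Gamma(\tau)(1+s)+\Gamma(\tau)>0\qquad(s>0).
\]
Lemma \ref{lem:top}, applied to the flow seen from $z$, gives
\begin{equation}\label{eq:zwind}
|\W_I(z,x_j)|\le5\pi/2\qquad\text{for all }j.
\end{equation}

Since $\Gamma\le1/4$, every particle satisfies $|y(t)-y(0)|\le\frac14(1+|y(0)|)$. So particles starting in $\overline B_1$ stay in $B_2$, and
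\begin{equation}\label{eq:conf}
1+|y(t)|\le\tfrac53(1+|y(s)|)\qquad(s,t\in I).
\end{equation}
Let $m$ be the total intensity of the vortices that visit $B_{22}$ during $I$, and put $\ell(t)=L_\de(t,\gamma(t))$. These vortices stay in $B_{45}$, so Lemma \ref{lem:split} gives
\begin{equation}\label{eq:m}
m\le C\ell(t)\quad(t\in I),\qquad m\tau\le C\ka.
\end{equation}
By the same lemma, the particle velocity in the moving frame is given on $\overline B_{11}$ by
\begin{equation}\label{eq:V}
V=k*\mu'+b,\qquad\mu':=\mathbf 1_{B_{22}}\mu_t,\qquad|b|+\Lip(b)\le C\ell.
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $B_{10}$ and is supported in $B_{11}$. Put $\beta=\chi\mu_t$, and define $w$, $J$ and $\B_0$ as in Lemma \ref{lem:Mel}. From \eqref{eq:m} and \eqref{eq:V}, $|V-w|\le C\ell$ on $\overline B_2$. Hence
\begin{equation}\label{eq:goal}
\Gamma(\tau)\le\Big(\tau\int_I|w(t,z(t))|^2dt\Big)^{1/2}+C\ka.
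\end{equation}
If $m=0$, then $w=0$ and we are done. Assume from now on that $m>0$.

\subsection{Step 2: The Truncated Winding Rate}
Let $f$ be a Lipschitz vector field supported in $\overline B_{11}$. Symmetrizing, and using \eqref{eq:m} and \eqref{eq:V}, we get
\begin{equation}\label{eq:sym}
\Big|\int f\cdot V\,d\mu_t\Big|\le\frac12\iint|f(x)-f(y)|\,|k(x-y)|\,d\mu'd\mu'+\int|f||b|\,d\mu'\le C\Lip(f)\,m\ell.
\end{equation}
For $p\in\overline B_2$, define
\[
\B(p):=\int_{x\ne p}\frac{V(p)-V(x)}{p-x}\,d\beta(x).
\]
Along a particle $p(t)$, this is the sum over $x_j\ne p$ of $a_j\chi(x_j)\frac d{dt}\log(p-x_j)$.

We claim that $\B(p)=\B_0(p)+O(m\ell)$. The field $b$ contributes $O(m\ell)$. The rest of the difference is
\[
\iint_{x\ne p}g(x,y)\big(k(p-y)-k(x-y)\big)\,d\mu'(x)\,d\mu'(y),\qquad g(x,y):=\frac{\chi(x)(1-\chi(y))}{p-x}.
\]
The integrand vanishes unless $|y|\ge10$. For $|x|\le4$ it is bounded, because
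\[
|k(p-y)-k(x-y)|=\frac{|p-x|}{2\pi|p-y||x-y|}.
\]
The remaining part may be integrated over the symmetric set $\{4<|x|,|y|<22\}$, on which $g$ is bounded and Lipschitz. There $g(x,y)k(p-y)$ is bounded. The term $g(x,y)k(x-y)$ may be replaced by $\frac12(g(x,y)-g(y,x))k(x-y)$, which is bounded too. So the double integral is $O(m^2)$, and the claim follows from \eqref{eq:m}.

By Lemma \ref{lem:Mel},
\begin{align}
\Im\B(p)&\ge\pi|w(p)|^2-Cm\ell&&\text{for all }p\in\overline B_2,\label{eq:low}\\
|\B(p)|&\le J(p)^2+Cm\ell&&\text{if, in addition, $p$ is not a vortex.}\label{eq:up}
\end{align}

\subsection{Step 3: A Slow Particle}
We show that, if $\ka_1$ is small, some passive particle $q$ with $q(0)\in B_1$ satisfies
\begin{equation}\label{eq:slow}
\int_IJ(t,q(t))^2\,dt\le Cm\ka.
\end{equation}
The function $J^2$ is not locally integrable, so we restrict it to a sublevel set of the potential
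\[
h(t,p):=\int\ln\frac{13}{|p-x|}\,d\beta(x)\in[0,\infty],\qquad p\in\overline B_2.
\]
Since $\int_{B_1}h(0,p)\,dp\le Cm$, there is an absolute constant $A$ such that
\[
G:=\{p\in B_1:h(0,p)\le Am\}
\]
has area at least $1$. Let $E_t:=\{p\in\overline B_2:h(t,p)\le(A+1)m\}$. This set is compact and contains no vortex. We first prove that
\begin{equation}\label{eq:trunc}
\int_{E_t}J(t,p)^2\,dp\le Cm^2.
\end{equation}

Assume $E_t\ne\emptyset$, and let $x,y$ be atoms of $\beta$. Let $x^*$ be a point of $E_t$ nearest to $x$, and put $s=\max\{|x-y|,|x-x^*|\}>0$. Consider the integral of $|p-x|^{-1}|p-y|^{-1}$ over $p\in E_t$.

The region $|p-x|\le2s$ contributes at most $C$. This follows by scaling if $s=|x-y|$, and from $|p-x|\ge s$ otherwise. In the remaining region, $|p-y|\ge\frac12|p-x|$ and $|x^*-y|\le2s<|p-x|\le13$. Hence
\[
\int_{E_t}\frac{dp}{|p-x||p-y|}\le C+4\pi\ln\frac{13}{|x^*-y|}.
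\]
Integrating against $d\beta(y)$ gives at most $Cm+4\pi h(t,x^*)\le Cm$. Integrating against $d\beta(x)$ then gives \eqref{eq:trunc}.

For a particle $q$ starting in $G$, let $\tau_q\le\tau$ be the largest time such that $q(t)\in E_t$ on $[0,\tau_q]$. Since the flow preserves area,
\[
\int_G\int_0^{\tau_q}J(t,q(t))^2\,dt\,dq(0)\le\int_I\int_{E_t}J^2\,dp\,dt\le Cm^2\tau\le Cm\ka.
\]
Choose $q$ with $\int_0^{\tau_q}J(t,q(t))^2dt\le Cm\ka$. By \eqref{eq:sym} and \eqref{eq:up},
\[
\frac d{dt}h(t,q(t))=-\Re\B(q)+\int\ln\frac{13}{|q-x|}\,\nabla\chi(x)\cdot V(x)\,d\mu_t(x)\le J(t,q)^2+Cm\ell.
\]
Thus $h(\tau_q,q(\tau_q))\le Am+Cm\ka<(A+1)m$ if $\ka_1$ is small. This forces $\tau_q=\tau$, and \eqref{eq:slow} is proved.

\subsection{Step 4: Comparison of the Two Particles}
Call a vortex \emph{inner} if it visits $\overline B_4$ during $I$, and \emph{outer} otherwise. By \eqref{eq:conf}, inner vortices stay in $B_9$, where $\chi=1$. Define
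\[
\phi_j(t):=\begin{cases}\W_{[0,t]}(z,x_j)-\W_{[0,t]}(q,x_j),&x_j\text{ inner},\\[1mm]\Arg\dfrac{z(t)-x_j(t)}{q(t)-x_j(t)},&x_j\text{ outer},\end{cases}
\qquad\Phi(t):=\sum_ja_j\chi(x_j(t))\,\phi_j(t).
\]
Here $\Arg$ is the principal argument. The function $x\mapsto\Arg\frac{z-x}{q-x}$ is smooth on $\{|x|\ge4\}$, with uniformly bounded derivatives, because the segment $[z,q]$ lies in $B_2$. So in both cases $\dot\phi_j$ is the difference of the angular velocities of $z$ and $q$ about $x_j$.

Only outer vortices meet the support of $\nabla\chi$. Therefore
\[
\dot\Phi=\Im\B(z)-\Im\B(q)+\int\Arg\Big(\frac{z-x}{q-x}\Big)\nabla\chi(x)\cdot V(x)\,d\mu_t(x).
\]
The last term is $O(m\ell)$ by \eqref{eq:sym}. We integrate in time and use \eqref{eq:low}, \eqref{eq:up}, \eqref{eq:slow} and \eqref{eq:zwind}:
\begin{equation}\label{eq:act}
\pi\int_I|w(t,z(t))|^2dt\le\Phi(\tau)-\Phi(0)+Cm\ka\le Cm+\sum_{x_j\text{ inner}}a_j|\W_I(q,x_j)|.
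\end{equation}

We bound the last sum with \eqref{eq:S}. For $0<r\le11$,
\begin{equation}\label{eq:Lr}
L_r(t,q)\le C\int\frac{d\beta(y)}{r^2+|q-y|^2}+C\ell.
\end{equation}
Indeed, a vortex $y$ with $|q-y|_\M\ge4$ has $\de+|y|_\M\le2|q-y|_\M$, so these vortices contribute at most $C\ell$. Any other vortex has its lift nearest to $q$ in $B_6$, where $\chi=1$. On the torus, capping the scale at $\bar\de$ costs only a constant factor, since $r\le22\bar\de$.

We apply \eqref{eq:Lr} with $r=|q-x_j|$ and use $r^2+|q-y|^2\ge2r|q-y|$. This gives
\[
\sum_{x_j\text{ inner}}a_jL_{|q-x_j|}(t,q)\le CJ(t,q)^2+Cm\ell.
\]
By \eqref{eq:S} and \eqref{eq:slow}, the sum in \eqref{eq:act} is at most $m+CSm\ka$. Finally, \eqref{eq:goal} and \eqref{eq:m} give
\[
\Gamma(\tau)\le C\big(m\tau(1+S\ka)\big)^{1/2}+C\ka\le C_1(\ka+S\ka^2)^{1/2}.
\]
Decreasing $\ka_1$ so that $C_1\sqrt{\ka_1}\le1/6$ completes the proof of Lemma \ref{lem:cond}.

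\subsection{Step 5: Conclusion}
We return to the original coordinates. Put
\[
\ka_*:=\frac{\ka_1}{2(1+\sqrt S)},\qquad\text{so that}\qquad\ka_*+S\ka_*^2\le\ka_1.
\]
Let $q$ be a passive particle, $x_j$ a vortex, and $[s,s']\subset[0,T]$. Set $r=|q(s)-x_j(s)|$ and $\de=\min\{r,\bar\de\}$. Let $\gamma$ be the trajectory of $K_\de*\mu_t$ with $\gamma(s)=q(s)$. Follow it until $\int_s^tL_\de(t',\gamma(t'))\,dt'$ reaches $\ka_*$, or until $t=s'$.

During this stage Lemma \ref{lem:cond} gives $\Gamma\le1/6$. So $|q-\gamma|\le\de/6$, and the vector $q-x_j$ changes by at most $(2\de+r)/6\le r/2$. Its argument therefore changes by at most $\pi/6<1$. Also $\min\{|q-x_j|,\bar\de\}\le\frac32\de$, which gives
\[
L_{|q-x_j|}(t,q)\ge\tfrac13L_\de(t,\gamma).
\]

Now repeat the construction from the end of the stage. Every stage but the last contributes at least $\ka_*/3$ to the finite integral $\int_s^{s'}L_{|q-x_j|}(t,q)\,dt$. Counting the stages, we obtain \eqref{eq:S} with $3/\ka_*$ in place of $S$. By minimality,
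\[
S\le\frac6{\ka_1}(1+\sqrt S).
\]
Since $S<\infty$ by Lemma \ref{lem:S}, it is bounded by an absolute constant. Proposition \ref{prop:key} now follows from Lemma \ref{lem:cond}.

\section{Proof of Main Results}\label{sec:MR}
\subsection{Doubling Time of the Error}
Let $\nu_t:=(\psi_t)_\#\mu_0$ be the initial vortex measure carried passively by the Euler flow. Let
\[
D(t):=\sup_x|X_t(x)-\psi_t(x)|,
\]
computed with the lifted flows. It is continuous, and $D(0)=0$. We say that a scale $\de\le\bar\de$ is \emph{$\Lambda$-consistent} at time $t$ if
\begin{equation}\label{eq:cons}
\|L_\de[\nu_t]\|_\infty+\de^{-1}\|K_\de*\nu_t-u_t\|_\infty\le\Lambda.
\end{equation}
This condition does not involve the vortex dynamics.

\begin{lemma}\label{lem:dbl}
There is an absolute constant $c_0>0$ with the following property. If $\de$ is $\Lambda$-consistent on $[t_0,t_1]$, $\Lambda(t_1-t_0)\le c_0$ and $D(t_0)\le\de/2$, then $D\le\de$ on $[t_0,t_1]$.
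\end{lemma}
\begin{proof}
As long as $D\le\de$, the measures $\mu_t$ and $\nu_t$ are coupled within distance $\de$. By Lemma \ref{lem:pert} and \eqref{eq:K},
\[
\|L_\de[\mu_t]\|_\infty+\Lip(K_\de*\mu_t)+\de^{-1}\|K_\de*\mu_t-u_t\|_\infty\le C\Lambda.
\]
Fix $x$, and let $\gamma$ be the trajectory of $K_\de*\mu_t$ with $\gamma(t_0)=X_{t_0}(x)$. Proposition \ref{prop:key} and Gr\"onwall's inequality give, respectively,
\[
|X_t(x)-\gamma(t)|\le C\sqrt{c_0}\,\de,\qquad|\gamma(t)-\psi_t(x)|\le e^{Cc_0}\big(\tfrac12+Cc_0\big)\de.
\]
For small $c_0$ the sum is at most $3\de/4$. The claim follows by continuity.
\end{proof}

\begin{lemma}\label{lem:iter}
Suppose that every scale $\de$ with $\ep\le\de\le\bar\de$ is $A\la(\de)$-consistent on $[0,t]$. Then
\[
\sup_x|X_t(x)-\psi_t(x)|_\M\le\Omega_{CAt}(\ep).
\]
\end{lemma}
\begin{proof}
The left side is at most $D':=\min\{D(t),\bar\de\}$, and we may assume $D'>\ep$. Choose $n\ge0$ with $2^n\ep<D'\le2^{n+1}\ep$. Apply Lemma \ref{lem:dbl} successively with $\de=\ep,2\ep,\dots,2^n\ep$. Since $D(t)>2^n\ep$, we must have
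\[
t>\sum_{j=0}^n\frac{c_0}{A\la(2^j\ep)}\ge\frac cA\int_\ep^{2^{n+1}\ep}\frac{dr}{r\la(r)}.
\]
Here we used $\la(r)\le2\la(2r)$. By the definition of $\Omega$, this gives $2^{n+1}\ep\le\Omega_{At/c}(\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\ep\le2$ be admissible for $(\mu_0,\omega^0)$, with $\Pi$ and $\sigma$ as in Definition \ref{def:d}. Fix $t$, and let $\Omega=\Omega_{Ct}$ be the modulus in \eqref{eq:Hold}. For $s\le t$, the image of $\Pi$ under $\psi_s\times\psi_s$ is supported in $\{|x-y|_\M\le\Omega(\ep)\}$. For $r\ge\ep$, its unmatched part satisfies
\[
\sigma\big(\psi_s^{-1}B(x,r)\big)\le\sigma\big(B(\psi_s^{-1}(x),\Omega(r))\big)\le\ep\,\Omega(r)\le\Omega(\ep)\,r.
\]
So every $\de\ge\Omega(\ep)$ is admissible for $(\nu_s,\omega_s)$. By Lemma \ref{lem:pert} and \eqref{eq:om}, each such $\de\le\bar\de$ is $C\la(\de)$-consistent on $[0,t]$.

Lemma \ref{lem:iter} now bounds the left side of \eqref{eq:main} by $\Omega_{C't}(\Omega_{Ct}(\ep))=\Omega_{(C+C')t}(\ep)$. We conclude by \eqref{eq:Om}, letting $\ep$ decrease to $\dd(\mu_0,\omega^0)$.

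\subsection{Proof of Theorem \ref{thm:unb}}
The $L^p$ norms of $\omega_t$ are conserved, and $u$ is bounded. For $j\ge5$, put $\de_j=2^{-j}$ and $p_j=j\ln2\ge3$. H\"older's inequality and \eqref{eq:K} give, for $\de=\de_j$ and $p=p_j$,
\[
\|L_\de[\omega_t]\|_\infty+\de^{-1}\|K_\de*\omega_t-u_t\|_\infty\le Cp\,\de^{-2/p}\,\Theta(p)\le C'p_j\Theta(p_j)=:\Lambda_j.
\]
By hypothesis, $\sum_j\Lambda_j^{-1}=\infty$. Given $T$ and $j_0\ge5$, choose $j_1$ with $c_0\sum_{j=j_0}^{j_1}(2\Lambda_j)^{-1}>T$.

For fixed $\de$, consider the functions
\[
y\mapsto K_\de(x-\psi_t(y)),\qquad y\mapsto(\de^2+|x-\psi_t(y)|_\M^2)^{-1},\qquad x\in\M,\ t\le T.
\]
They are uniformly bounded, and equicontinuous on compact sets. By tightness and the Arzel\`a--Ascoli theorem, their integrals against $\mu_0^N-\omega^0$ tend to zero uniformly. So for large $N$, each $\de_j$ with $j_0\le j\le j_1$ is $2\Lambda_j$-consistent on $[0,T]$.

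Applying Lemma \ref{lem:dbl} for $j=j_1,j_1-1,\dots,j_0$ gives $D\le2^{-j_0}$ on $[0,T]$. Since $j_0$ is arbitrary, the theorem follows.

\subsection{Proof of Corollary \ref{cor:iid}}
We use the Vapnik--Chervonenkis relative deviation inequality \cite[Theorem 5.1]{BBL} in the following form. Let $P_N$ be the empirical measure of $N$ independent samples of a planar law $P$, and let $0<\alpha<1$. With probability at least $1-\alpha$, all axis-parallel rectangles $Q$ satisfy
\[
|P_N(Q)-P(Q)|\le C\big(\eta\sqrt{P(Q)}+\eta^2\big),\qquad\eta^2=\frac{\ln(2N/\alpha)}N.
\]

Put $\ep=(\ln N/N)^{1/2}$. The atoms of $\nu_t$ are independent with law $\omega_t/M$. Take a grid of times in $[0,N]$ with mesh $c/N$, so small that $\psi$ moves points by at most $\ep$ between consecutive grid times. By a union bound, the following holds with probability at least $1-N^{-2}$. At all grid times, and for all rectangles $Q$ contained in a square of side $r\ge\ep/4$,
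\begin{equation}\label{eq:VC}
|(\nu_t-\omega_t)(Q)|\le C\ep\min\{r,1\}.
\end{equation}
On the torus we take $r\le1/2$, and cut $Q$ along the edges of a fundamental domain.

Let $\ep\le\de\le\bar\de$. By \eqref{eq:VC}, squares of side $r\ge\de/4$ have $\nu_t$-mass at most $C\min\{r^2,1\}$. So $L_\de[\nu_t]\le C\la(\de)$.

By \eqref{eq:K} and a partition of unity, $K_\de(x-\cdot)$ is a sum of pieces $f$ supported in squares of dyadic side $r\ge\de/4$. There are boundedly many pieces for each $r$, and $\|\partial_1\partial_2f\|_{L^1}\le C/r$. Writing $f$ as the iterated integral of $\partial_1\partial_2f$, we deduce from \eqref{eq:VC} that
\[
|K_\de*(\nu_t-\omega_t)|\le C\ep\sum_r\frac{\min\{r,1\}}r\le C\de\la(\de).
\]

Lemma \ref{lem:pert} and \eqref{eq:om} extend these bounds from the grid to all $t\le N$, and show that $\de$ is $C\la(\de)$-consistent. Lemma \ref{lem:iter} and \eqref{eq:Om} give the corollary for $t\le N$. For $t>N$ it follows from Theorem \ref{thm:main}, because $\dd\le2$ and $\ep^{e^{-Ct}}\ge c$.

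\subsection{Proof of Corollary \ref{cor:ME}}
By \cite[Proposition 3.10]{Ros},
\[
\|\mu_0-\omega^0\|_{H^{-2}}\le C(|\Fr(0)|+\ln N/N)^{1/2}.
\]
Together with \eqref{eq:d}, this gives the second inequality.

For the first, let $\varphi_t=\mathfrak g*\omega_t$. The vortex system and the Euler equation conserve their energies \cite[Section 2.4]{Ros}. Hence
\[
\Fr(t)-\Fr(0)=-2\int\varphi_t\,d(\mu_t-\nu_t)-2\int_0^t\frac d{ds}\Big(\int\varphi_s\,d\nu_s\Big)ds.
\]
The first term is $O(D(t))$, since $|\nabla\varphi_t|=|u_t|\le C$. Next, $u\cdot\nabla\varphi=0$ and $\partial_s\varphi=-\int\nabla\mathfrak g(\cdot-y)\cdot u(y)\,\omega(y)\,dy$. Therefore
\[
\Big|\frac d{ds}\int\varphi_s\,d\nu_s\Big|=\Big|\int\omega_s\,u_s\cdot\nabla\mathfrak g*(\nu_s-\omega_s)\Big|\le C\int\omega_s\,|K*\nu_s-u_s|.
\]
Take $\de=\Omega_{Ct}(\ep)$, as in the proof of Theorem \ref{thm:main}. By \eqref{eq:cons} and $\|K-K_\de\|_{L^1}\le C\de$, the right side is at most $C\de\la(\de)$. Since $r\la(r)$ is nondecreasing, $t\de\la(\de)\le\Omega_t(\de)$. The claim follows from Theorem \ref{thm:main} and \eqref{eq:Om}.

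\subsection{Proof of Proposition \ref{prop:sharp}}
The function $\omega^0-\frac12$ is the periodic form of the Bahouri--Chemin example \cite{BC}. It is odd across each side of the four squares. So these sides are invariant, the solution is steady, and $\psi_t(0)=0$. Let $e_1=(1,0)$. Near the origin, the odd symmetries and the smoothness of $K-k$ give
\[
u(se_1)\cdot e_1=\frac{2s}\pi\int_{(0,1/4)^2}\frac{y_1y_2\,dy}{|y-se_1|^2|y+se_1|^2}+O(s)\ge cs\ln\frac1s
\]
for small $s>0$. Hence $|\psi_t(he_1)|_\M\ge h^{e^{-ct}}$ when $h>0$ is small enough, depending on $t$.

Take any vortex configuration, with flow $X$. Its translate by $he_1$ has flow $X^h_t(x)=X_t(x-he_1)+he_1$. For small $h$, the triangle inequality gives
\begin{equation}\label{eq:two}
|X_t(0)-\psi_t(0)|_\M+|X_t^h(he_1)-\psi_t(he_1)|_\M\ge h^{e^{-ct}}-h\ge\tfrac12h^{e^{-ct}}.
\end{equation}

For (a), divide each of the two squares into $n^2$ equal cells, and put a vortex of intensity $1/(2N)$ at the lower left corner of each cell. One of these vortices is at the origin. Take $h=N^{-1/2}$. Both this configuration and its translate are within $2N^{-1/2}$ of $\omega^0$ in $W_\infty$. By \eqref{eq:two}, one of the two has the stated property.

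For (b), take $h=1/(8N)$. Let $\mathcal G$ be the set of configurations with $\sup_x|X_t(x)-\psi_t(x)|_\M\ge\frac14h^{e^{-ct}}$. By \eqref{eq:two}, either a configuration or its translate lies in $\mathcal G$. The laws of the random configuration and of its translate are within $2Nh=1/4$ in total variation. Hence $2\,\mathbb P(\mathcal G)+\frac14\ge1$, which proves (b).

\begin{thebibliography}{99}
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Rational Mech. Anal. 127 (1994).
\bibitem{BBL} S. Boucheron, O. Bousquet and G. Lugosi, \emph{Theory of classification: a survey of some recent advances}, ESAIM Probab. Stat. 9 (2005).
\bibitem{CS} G. Crippa and G. Stefani, \emph{An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces}, Calc. Var. Partial Differential Equations 63 (2024).
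\bibitem{Del} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991).
\bibitem{DG} M. Donati and L. Godard-Cadillac, \emph{H\"older regularity for collapses of point-vortices}, arXiv:2111.14230.
\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Enlacements asymptotiques}, Topology 36 (1997).
\bibitem{GHL} J. Goodman, T. Y. Hou and J. Lowengrub, \emph{Convergence of the point vortex method for the 2-D Euler equations}, Comm. Pure Appl. Math. 43 (1990).
\bibitem{Hau} M. Hauray, \emph{Wasserstein distances for vortices approximation of Euler-type equations}, Math. Models Methods Appl. Sci. 19 (2009).
\bibitem{HRS} E. Hess-Childs, M. Rosenzweig and S. Serfaty, \emph{Another look at regularity in transport-commutator estimates}, arXiv:2601.02326.
\bibitem{JW} P.-E. Jabin and Z. Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. 214 (2018).
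\bibitem{JQWZ} N. Jiang, Z. Qiao, J. Wu and J. Zhang, \emph{Quantitative mean-field limits for repulsive Coulomb flows at bounded density and Riesz weak--strong stability}, arXiv:2608.16655.
\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.
\bibitem{Mel} M. S. Melnikov, \emph{Analytic capacity: a discrete approach and the curvature of measure}, Sb. Math. 186 (1995).
\bibitem{NS} Q. H. Nguyen and S. Serfaty, \emph{Singular mean-field limits via a multiscale mollification metric}, arXiv:2607.10686.
\bibitem{Ros} M. Rosenzweig, \emph{Mean-field convergence of point vortices without regularity}, arXiv:2004.04140 (April 2020), whose numbering we follow. Published as \emph{Mean-field convergence of point vortices to the incompressible Euler equation with vorticity in $L^\infty$}, Arch. Ration. Mech. Anal. 243 (2022).
\bibitem{Sch} S. Schochet, \emph{The point-vortex method for periodic weak solutions of the 2-D Euler equations}, Comm. Pure Appl. Math. 49 (1996).
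\bibitem{Ser} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020).
\bibitem{Yud63} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. 3 (1963).
\bibitem{Yud95} V. I. Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995).
\bibitem{Zb} S. Zbarsky, \emph{Bounds on growth and impossibility of collapse for point vortex systems}, arXiv:2402.07316.
\end{thebibliography}

\end{document}
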